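\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=27mm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tri}{\mathcal{T}}
\newcommand{\fam}{\mathcal{F}}
\newcommand{\Tee}{\Delta_{\emptyset}}
\newcommand{\Ttt}{\Delta_{\mathfrak{tt}}}
\newcommand{\Tqq}{\Delta_{\mathfrak{qq}}}
\newcommand{\Tqtt}{\Delta_{\mathfrak{qtt}}}
\newcommand{\Tqqq}{\Delta_{\mathfrak{qqq}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restated}{Theorem 1}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the $\Z_2$--norm bound for ideal triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jaco, Rubinstein, Spreer and Tillmann bounded the size of an ideal triangulation of a cusped
hyperbolic 3--manifold from below by a sum of three $\Z_2$--Thurston norms, and described the
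triangulations that attain the bound. We give a short, self-contained proof of both statements.
It works directly with an arbitrary ideal triangulation, and replaces the analysis of low degree
edges and layered solid tori by a greedy argument. Hyperbolicity is not needed.
\end{abstract}

\maketitle


\section{Introduction}

Any ideal triangulation of a 3--manifold gives an upper bound on the complexity of the manifold,
that is, on the number of tetrahedra in a minimal ideal triangulation. Sharp lower bounds are much
harder to find. One of the few known is due to Jaco, Rubinstein, Spreer and Tillmann
\cite[Theorem~1]{JRST-ideal}. It certifies the minimality of the monodromy triangulations of
hyperbolic once-punctured torus bundles \cite{JRST-ideal}, and of a family of triangulations of Dehn
fillings on the link $8^3_9$ \cite{RST}. The purpose of this paper is to simplify its proof.

Throughout, $M$ is a compact, connected, orientable, irreducible 3--manifold whose boundary is a
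non-empty union of incompressible tori. Every orientable cusped hyperbolic 3--manifold of finite
volume is the interior of such a manifold. By an ideal triangulation of $M$ we mean a topological,
possibly singular, ideal triangulation $\tri$ of its interior. Its number of tetrahedra is
written $|\tri|$.


\subsection{The bound via minimal triangulations}

The method goes back to work of Jaco, Rubinstein and Tillmann on closed manifolds
\cite{JRT-lens,JRT-norm}, later extended in \cite{JRST-II} and by Nakamura \cite{Nakamura}. Homology
classes mod~2 label the edges of a triangulation, and the labels determine normal surfaces whose
Euler characteristics can be compared with the number of tetrahedra. Edges of low degree enter this
comparison with the wrong sign, and the work lies in compensating for them.

To do so, the proof in \cite{JRST-ideal} passes to a minimal triangulation, which is 0--efficient and
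$\partial$--efficient. It excludes two kinds of faces and all edges of degree one or two, places each
edge of degree three in a layered solid torus, and determines how maximal layered solid tori can
meet. It then adjusts the triangulation by 4--4 moves and treats the remaining local configurations
case by case. None of these steps is used below.


\subsection{The bound via a greedy argument}

For a closed embedded surface $S\subset M$, not necessarily orientable, let $\chi_-(S)$ be the sum of
$\max\{0,-\chi(S')\}$ over the components $S'$ of $S$. The \emph{norm} $\|c\|$ of
$c\in H_2(M;\Z_2)$ is the least value of $\chi_-(S)$ with $[S]=c$. A representative $S$ of $c$ is
\emph{taut} if $\chi(S)=-\|c\|$ and $S$ has no sphere or torus component. The \emph{canonical
representative} of $c$ in $\tri$ is the normal surface that meets each edge once or not at all,
according as the mod~2 intersection number of $c$ with that edge is one or zero.

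\begin{theorem}\label{thm:main}
Let $\tri$ be an ideal triangulation of $M$, and let $H\le H_2(M;\Z_2)$ be a subgroup of rank two.
Then
\[ |\tri|\ \ge \sum_{0\ne c\in H}\|c\|. \]
If equality holds, then $\tri$ is minimal, $|\tri|$ is even, and the canonical representative of each
non-zero class in $H$ is taut and meets every tetrahedron in a single quadrilateral.
\end{theorem}

When the interior of $M$ is hyperbolic, this is \cite[Theorem~1]{JRST-ideal}.

The idea is as follows. The edges that miss all three canonical surfaces fall into connected
\emph{clusters}, and certain tetrahedra form \emph{bridges} between clusters. In the Euler
characteristic count of \S\ref{sec:surfaces}, each bridge contributes $1$. We show in
\S\ref{sec:anatomy} that each cluster contributes at least $-2$, and that its contribution can be
negative only if the same two surfaces run parallel all the way around it. In \S\ref{sec:proof} we
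order the clusters so that each one of this kind has a bridge to an earlier cluster, and we charge
every bridge to its later end. If such a cluster receives two bridges, it is paid for. If it receives
only one, then it has only one earlier neighbour. This neighbour can obstruct the compression of at
most one of the two parallel surfaces, and we compress the other.

Several ingredients are taken from earlier work, although everything we use about them is proved
here. The labelling, the five types of tetrahedra and the Euler characteristic count come from
\cite{JRT-lens,JRT-norm,JRST-ideal}, and the final parity argument is that of \cite{JRST-ideal}. The
surfaces in Lemma~\ref{lem:surgery} are Nakamura's \emph{nearly canonical surfaces} \cite{Nakamura}.
For a cluster consisting of one edge or one face, that lemma performs the compression or the double
compression of \cite{JRST-II,JRST-ideal}. In their work on $L(3n,1)$, Hobkirk and Spreer \cite{HS}
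also compress along many edges at once and split a count over blocks of tetrahedra, while still
relying on the classification of low degree edges. The new steps here are the estimate for an
arbitrary cluster (Lemma~\ref{lem:cluster}) and the ordering argument of \S\ref{sec:proof}.


\section{Edge labels and normal surfaces}
\label{sec:surfaces}

Fix $\tri$ and $H=\{0,c_1,c_2,c_3\}$. We regard $M$ as the union of the truncated tetrahedra of
$\tri$. The words \emph{edge}, \emph{face} and \emph{tetrahedron} refer to the truncated simplices of
$\tri$, so that edges are disjoint, properly embedded arcs and faces are hexagons. If $\tri$ has $E$
edges, then $0=\chi(\partial M)=2E-6|\tri|+4|\tri|$, whence $E=|\tri|$.

The edges generate $H_1(M,\partial M;\Z_2)$. By Lefschetz duality, a class in $H_2(M;\Z_2)$ is
therefore determined by its intersection numbers with the edges. Also, a closed surface that meets
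some edge exactly once is non-zero in $H_2(M;\Z_2)$, and so \emph{does not lie in a ball}. In
particular, it is not a sphere. Finally, $M$ contains no projective plane, since it is orientable,
irreducible and not closed.


\subsection{Types of tetrahedra}

Intersection with an edge defines a homomorphism $H\to\Z_2$. We give the edge the \emph{label} $0$ if
this homomorphism is trivial, and the label $i\in\{1,2,3\}$ if its kernel is $\{0,c_i\}$. Edges with
label $0$ are \emph{even}, and all others are \emph{odd}. The canonical representative $S_i$ of $c_i$
misses the edges labelled $0$ or $i$, and meets every other edge once.

The labels are the elements of the Klein four-group $\operatorname{Hom}(H,\Z_2)$, and they sum to zero
around each face. A face thus has labels $(0,0,0)$, $(0,i,i)$ or $(1,2,3)$. In the first case we call
it \emph{even}, and in the second we say that it has \emph{colour} $i$. In any one tetrahedron, we can
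assign group elements to the four corners so that each edge label is the sum of the elements at its
ends. Grouping corners with equal elements gives a partition of $4$, and hence the following five
types. The last column is used in Lemma~\ref{lem:count}.

\begin{center}
\begin{tabular}{llllc}
\toprule
Type & Partition & Even edges & Discs of $S_1,S_2,S_3$ & $w$\\
\midrule
$\Tee$  & $4$       & all six            & none                           & $3$\\
$\Ttt$  & $3+1$     & three, on one face & two triangles                  & $2$\\
$\Tqq$  & $2+2$     & two, opposite      & two quadrilaterals             & $1$\\
$\Tqtt$ & $2+1+1$   & one                & a quadrilateral, two triangles & $1$\\
$\Tqqq$ & $1+1+1+1$ & none               & three quadrilaterals           & $0$\\
\bottomrule
\end{tabular}
\end{center}

In types $\Ttt$ and $\Tqq$, all faces that are not even have one and the same colour, which we call the
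colour of the tetrahedron. In type $\Tqtt$, the two faces at the even edge have different colours, and
the opposite edge carries the third non-zero label.


\subsection{Clusters and bridges}

A \emph{cluster} is a component of the union in $M$ of all even edges, even faces and tetrahedra of
type $\Tee$. Since simplices are truncated, two even edges lie in the same cluster precisely when they
are connected by a chain of even faces in which consecutive faces share an edge. A \emph{bridge} is a
tetrahedron of type $\Tqq$. It \emph{joins} the clusters containing its two even edges, and these
clusters may coincide. Any other tetrahedron has edges in at most one cluster.

The \emph{colours} of a cluster $C$ are the colours of the faces that have an edge in $C$. We write
\begin{itemize}
\item[] $m$ for the number of colours of $C$;
\item[] $e$, $f$, $t$ for the numbers of edges, faces and tetrahedra contained in $C$;
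\item[] $p$, $q$ for the numbers of tetrahedra of types $\Ttt$, $\Tqtt$ with an edge in $C$,
\end{itemize}
and add the argument $C$ when necessary. Define
\[ \beta(C)=q+2p+3t-2e \qquad\text{and}\qquad \gamma(C)=2e-p-2t. \]

\begin{lemma}\label{lem:count}
We have $\displaystyle |\tri|+\sum_{i=1}^3\chi(S_i)=\#\{\text{bridges}\}+\sum_C\beta(C)$.
\end{lemma}

\begin{proof}
Each normal arc of a closed normal surface $S$ accounts for two sides of normal discs. Hence
\begin{equation}\label{eq:chi}
\chi(S)=\#\{\text{points of $S$ on edges}\}-\tfrac12\,\#\{\text{triangles}\}
        -\#\{\text{quadrilaterals}\}.
\end{equation}
Every odd edge meets exactly two of the $S_i$, so the three surfaces have $2|\tri|-2\sum_C e(C)$
points on edges altogether. The left hand side in the lemma is therefore
$\sum_\Delta w(\Delta)-2\sum_C e(C)$, where $w(\Delta)$ is $3$ plus the contribution to \eqref{eq:chi}
of the discs in the tetrahedron $\Delta$. The values of $w$ are listed in the table.
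\end{proof}


\subsection{Surgery along clusters}

A set $\fam$ of clusters, possibly empty, is \emph{$i$--admissible} if no member has $i$ among its
colours and no bridge has both of its even edges in the union of $\fam$.

\begin{lemma}\label{lem:surgery}
If $\fam$ is $i$--admissible, then $\displaystyle \chi(S_i)+\sum_{C\in\fam}\gamma(C)\le-\|c_i\|$.
\end{lemma}

\begin{proof}
Start with the edge weights of $S_i$, and raise the weight from $0$ to $2$ on all edges of the clusters
in $\fam$. Consider a tetrahedron with an edge of weight two, and mark those corners that are ends of
such edges. By admissibility, an edge of this tetrahedron has weight $2$, $1$ or $0$ according as two,
one or none of its ends are marked. These weights are realised by one normal triangle at each marked
corner. In all other tetrahedra we keep the discs of $S_i$. The normal arcs in a face are determined by
the edge weights, so the discs fit together to form a closed embedded normal surface $S$. Its weights
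agree mod~2 with those of $S_i$, and thus $[S]=c_i$.

We compare $S$ with $S_i$ using \eqref{eq:chi}. Each $C\in\fam$ adds $2e$ points on edges. In types
$\Tqq$ and $\Tqtt$, a quadrilateral is replaced by two triangles, which changes nothing. In type
$\Ttt$, one triangle is replaced by three, and in type $\Tee$, four triangles are added. Hence
$\chi(S)=\chi(S_i)+\sum_{C\in\fam}\gamma(C)$.

Outside the tetrahedra of type $\Tee$, every disc of $S$ meets an edge of weight one. So each component
of $S$ either meets some edge exactly once, or consists of triangles only and is a vertex linking
torus. No component is a sphere or a projective plane, and therefore $\|c_i\|\le\chi_-(S)=-\chi(S)$.
\end{proof}


\section{The anatomy of a cluster}
\label{sec:anatomy}

\begin{lemma}\label{lem:cluster}
Every cluster $C$ satisfies $\beta(C)\ge-2$. If $m\ge2$, then $\beta(C)\ge m-2$.
\end{lemma}

\begin{proof}
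Counting the two sides of each face of $C$ gives $2f=p+4t$, and so
\begin{equation}\label{eq:beta}
\beta(C)=q+4f-2e-5t.
\end{equation}

\medskip
\noindent\textbf{Case 1: $t=0$.}
Let $L$ be a non-empty subcomplex of $C$ with $e_L$ edges and $f_L$ faces. We can build $C$ from $L$ by
adding faces one at a time, each having an edge that is already present. Each step adds at most two
edges, so it does not decrease $4f-2e$. Thus
\begin{equation}\label{eq:sub}
\beta(C)\ge q+4f_L-2e_L .
\end{equation}

Each face of $C$ lies between two tetrahedra of type $\Ttt$. Call it a \emph{wall} if their colours
differ. As we circle an edge of $C$ and read off the colours of the faces, the colour changes exactly
when we cross a wall or a tetrahedron of type $\Tqtt$. If $k\ge2$ colours appear around the edge, then
there are at least $k$ changes.

If there is a wall, let $L$ be the union of all walls. There are $3f_L+q$ changes in total, and at
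least two occur around each edge of $L$. Hence $2e_L\le 3f_L+q$, and \eqref{eq:sub} gives
$\beta(C)\ge f_L\ge1$, which suffices because $m\le3$.

If there is no wall, let $L$ be a single edge. Then $\beta(C)\ge q-2$, and it remains to show that
$q\ge m$ when $m\ge2$. Edges on a common face of $C$ have a colour in common. So if $m\ge2$, then more
than one colour appears around some edge, and $q\ge2$. If $q=2$, then exactly two colours appear around
this edge and only one around every other edge of $C$, whence $m=2$.

\medskip
\noindent\textbf{Case 2: $t\ge1$.}
Let $N$ be a small regular neighbourhood of $C$ in $M$, disjoint from the $S_i$, and let $F$ be its
frontier. Including the cells in $\partial M$, the complex $C$ has $2e$, $e+3f$, $f+4t$ and $t$ cells
of dimensions $0$, $1$, $2$ and $3$ respectively. Thus $\chi(N)=e-2f+3t$, and \eqref{eq:beta} becomes
\[ \beta(C)=q+t-2\chi(N). \]
If $\chi(N)\le0$, then $\beta(C)\ge1$ and we are done. Assume from now on that $\chi(N)>0$.

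\medskip
\noindent\textbf{Claim:} \emph{$N$ is a ball and $F$ is connected.}

\smallskip
\noindent\textbf{Proof of Claim:}
We first note that no component $U$ of $M\setminus N$ lies in a ball. Indeed, $U$ is adjacent to $F$ in
some tetrahedron of type $\Ttt$, $\Tqq$ or $\Tqtt$. The part of this tetrahedron outside $N$ is
connected and contains an odd edge. So $U$ contains that edge, and with it a component of some $S_i$
that meets the edge exactly once.

Since $\chi(\partial N)=2\chi(N)>0$, some component of $\partial N$ is a sphere. Pushed slightly into
the interior of $N$, it bounds a ball in $M$. This ball contains no component of $M\setminus N$, so it
lies in $N$. Hence $N$ is a ball.

Suppose that $F$ is disconnected. Then some simple closed curve in
$\partial N\setminus F\subset\partial M$ has components of $F$ on both of its sides in the sphere
$\partial N$. It bounds a disc properly embedded in $N$. As $M$ is irreducible with incompressible
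boundary, this disc cuts off a ball from $M$. That ball contains a component of $F$, and hence the
adjacent component of $M\setminus N$, a contradiction. This proves the claim.

\medskip
The surface $F$ is assembled from discs in tetrahedra of types $\Ttt$, $\Tqq$ and $\Tqtt$, glued along
arcs in the coloured faces at $C$. The only discs that meet faces of two different colours are the $q$
discs in tetrahedra of type $\Tqtt$. Since $F$ is connected and meets faces of all $m$ colours, we have
$q\ge m-1$. Therefore $\beta(C)=q+t-2\ge m-2$.
\end{proof}


\section{Ordering the clusters}
\label{sec:proof}

Call a cluster \emph{plain} if $m\le1$, and \emph{mixed} if $m\ge2$.

\begin{lemma}\label{lem:order}
The clusters can be ordered so that every plain cluster is joined by a bridge to a strictly earlier
cluster. In particular, every plain cluster has $m=1$, and the first cluster, if there is one, is
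mixed.
\end{lemma}

\begin{proof}
Consider the graph whose nodes are the clusters and whose arcs are the bridges. It suffices to show
that each component of this graph contains a mixed cluster, for then we can order the clusters by their
distance from the set of mixed ones.

Suppose that a component $G$ contains only plain clusters. Clusters joined by a bridge share its
colour, so there is an index $i$ such that no cluster in $G$ has a colour other than $i$. Let $X$ be
the non-empty set of tetrahedra having an edge in a cluster of $G$. A tetrahedron in $X$ is of type
$\Tee$, $\Ttt$ or $\Tqq$, all its labels are $0$ or $i$, and all its even edges lie in clusters of $G$.
Each of its faces contains an even edge, so all adjacent tetrahedra also belong to $X$. As $M$ is
connected, $X$ contains every tetrahedron. But then $S_i$ is empty, contradicting $c_i\ne0$.
\end{proof}

We can now prove the result stated in the introduction.

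\begin{restated}
Let $\tri$ be an ideal triangulation of $M$, and let $H\le H_2(M;\Z_2)$ be a subgroup of rank two.
Then $|\tri|\ge\sum_{0\ne c\in H}\|c\|$. If equality holds, then $\tri$ is minimal, $|\tri|$ is even,
and the canonical representative of each non-zero class in $H$ is taut and meets every tetrahedron in a
single quadrilateral.
\end{restated}

\begin{proof}
Order the clusters as in Lemma~\ref{lem:order}. Let $b=b(C)$ be the number of bridges that join $C$ to
itself or to an earlier cluster, so that $\sum_C b(C)$ is the total number of bridges. Call $C$
\emph{thin} if $m+b\le2$.

\medskip
\noindent\textbf{Claim 1:} \emph{The set of thin clusters is a disjoint union
$\fam_1\cup\fam_2\cup\fam_3$, where $\fam_i$ is $i$--admissible.}

\smallskip
\noindent\textbf{Proof of Claim 1:}
We place the thin clusters in order. A thin cluster $C$ either has $m=2$ and $b=0$, or it has $m=b=1$.
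In the latter case, the one bridge counted by $b$ leads to a strictly earlier cluster, by
Lemma~\ref{lem:order}. So in neither case does a bridge join $C$ to itself. There are $3-m>b$ indices
that are not colours of $C$, and at most $b$ earlier clusters are joined to $C$. Hence one of these
indices $i$ has the property that $\fam_i$ contains no earlier cluster joined to $C$. Put $C$ into
$\fam_i$. This proves the claim.

\medskip
Set $a(C)=b(C)+\beta(C)+\gamma(C)$ if $C$ is thin, and $a(C)=b(C)+\beta(C)$ otherwise. Applying
Lemma~\ref{lem:surgery} to each $\fam_i$, and then Lemma~\ref{lem:count}, we obtain
\begin{equation}\label{eq:main}
|\tri|-\sum_{i=1}^3\|c_i\|\ \ge\ |\tri|+\sum_{i=1}^3\chi(S_i)+\sum_{C\text{ thin}}\gamma(C)
\ =\ \sum_C a(C).
\end{equation}

\noindent\textbf{Claim 2:} \emph{Every cluster has $a(C)\ge0$, and every mixed cluster has $a(C)>0$.}

\smallskip
\noindent\textbf{Proof of Claim 2:}
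If $C$ is thin, then $a(C)=b+p+q+t\ge0$. This can vanish only if $C$ is a single edge surrounded by
bridges, in which case $C$ is plain. If $C$ is not thin, then $m+b\ge3$ and we apply
Lemma~\ref{lem:cluster}. It gives $a(C)\ge b-2\ge0$ when $C$ is plain, and $a(C)\ge b+m-2\ge1$ when $C$
is mixed. This proves the claim.

\medskip
The inequality of the theorem follows from \eqref{eq:main} and Claim~2. Moreover, it is strict whenever
$\tri$ has an even edge, because then there is a mixed cluster.

Now suppose that equality holds. The inequality applies to all ideal triangulations of $M$, so $\tri$
is minimal. There are no even edges, so all tetrahedra are of type $\Tqqq$ and each $S_i$ meets every
tetrahedron in a single quadrilateral. Lemma~\ref{lem:count} gives
$\sum_i\chi(S_i)=-|\tri|=-\sum_i\|c_i\|$, while Lemma~\ref{lem:surgery} with $\fam=\emptyset$ gives
$\chi(S_i)\le-\|c_i\|$. Hence $\chi(S_i)=-\|c_i\|$ for each $i$. The surface $S_i$ is connected, since
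its quadrilaterals are glued to one another across every face. If $E_i\ge1$ is the number of edges
labelled $i$, then \eqref{eq:chi} gives $\chi(S_i)=(|\tri|-E_i)-|\tri|<0$. So $S_i$ is neither a sphere
nor a torus, and it is taut.

Finally, orient $M$. The boundary orientation of a tetrahedron induces a cyclic order of the labels
$1,2,3$ on each of its faces. In type $\Tqqq$ opposite edges have equal labels, so the three half-turns
of the tetrahedron preserve both labels and orientation. They generate a group that is transitive on
the faces, and thus all four faces receive the same cyclic order. This divides the tetrahedra into two
classes. Face pairings reverse boundary orientations, so every face of $\tri$ has one side in each
class. The two classes therefore have the same size, and $|\tri|$ is even.
\end{proof}

\begin{remark}
The ordering explains why layered solid tori need no separate treatment. The troublesome configuration
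in \cite{JRST-ideal} is an even edge $x$ of degree three inside a layered solid torus made of two
bridges. Here $x$ is a plain cluster with $\beta=-2$. One bridge joins $x$ to itself, which prevents
surgery along $x$, and the other joins $x$ to the cluster of a boundary edge of the solid torus.
Lemma~\ref{lem:order} forces that cluster to precede $x$. So $b=2$, and the two bridges pay for $x$
exactly, however the solid torus meets the rest of the triangulation.
\end{remark}


\end{document}
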